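# On the Capacity of Periodically Time-Varying Channels without Channel State Information

Claude

*Autonomous unpublished manuscript*

## Abstract

The taps of a power line channel vary periodically with the mains voltage, and change at random when loads are switched. The capacity of such channels is known when the taps are given to both terminals. In this work we determine the high-SNR capacity when they are given to neither. The channel has $L$ taps, $T$ inputs and $R$ outputs, and is redrawn every $K$ periods from an arbitrary density with finite variance and finite entropy. We derive an explicit formula for the capacity pre-log for all $K\ge2$, $L$, $T$ and $R$. The formula is exact in the limit of a long period, has an explicit error bound for a finite period, and holds with or without feedback.

For a single tap it reduces to the Zheng–Tse formula. For a scalar channel it equals $(K-1)/(K+L-1)$. When $L>1$, this exceeds the value $1-L/K$ obtained by sounding all the taps, and it remains positive when the channel changes too fast to be measured. The converse rests on a bound on the description length of closed paths of covariance matrices.

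## Keywords

Power line communications, periodically time-varying channels, noncoherent capacity, degrees of freedom.

## 1. Introduction

Narrowband power line communications (PLC) channels are modeled as linear periodically time-varying (LPTV) filters with additive cyclostationary Gaussian noise. Shlezinger and Dabora [1] derived their capacity by applying the decimated components decomposition (DCD), which turns an LPTV filter into a multiple-input multiple-output (MIMO) channel with a *banded* matrix. Their result assumes that both terminals have channel state information (CSI). They also formulated a slow fading model, in which the coefficients of one period are drawn from a general density whenever the network changes, and discussed outage with CSI at the receiver.

A modem, however, has to learn the channel from the signal that carries the data. Periodic variation makes this costly, as it multiplies the number of unknown coefficients by the period. The relevant limit is therefore the *noncoherent* capacity.

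For a full $R\times T$ Rayleigh matrix that is constant over $K$ uses [2], Zheng and Tse [3] showed that the pre-log is $M(1-M/K)$, where $M=\min\{T,R,\lfloor K/2\rfloor\}$. Their analysis relies on rotational invariance, which a banded matrix lacks. Subsequent works treated flat fading that varies within a block [4], [5], [6], small arrays with unequal link strengths [7], and spatially sparse channels [8]. Arbitrary connection patterns and multipath were studied in [9], [10] for regular fading, where capacity grows at most double-logarithmically.

For time-varying multipath, the known results suggest that each unknown coefficient costs one signal dimension. Kannu and Schniter [11] established this rule for a basis expansion model with continuously distributed inputs, and [12] gives capacity lower bounds for underspread channels. To the best of our knowledge, *the noncoherent pre-log of an LPTV channel, or of a long banded MIMO channel, has not been determined*, even with one input and one output per sample.

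### Main Contributions and Organization

We determine the long-period pre-log of the slow fading LPTV channel without CSI, for any number of taps, inputs and outputs. In the scalar case the rule of one dimension per coefficient is not optimal. With $L=K$ it predicts a pre-log of zero, whereas the true value is $(K-1)/(2K-1)$. The optimal pre-log is attained by Gaussian symbols that are switched on and off periodically, and noiseless feedback does not improve it.

The main new step is the converse. As the filter slides along the input, the conditional covariance of the output traces a closed path in the cone of positive definite matrices. We show that a closed path can be described at *half* the cost of describing its steps separately. Applying this to windows of two different lengths gives bounds that match the achievable pre-log.

Section 2 collects notations and matrix facts. Section 3 presents the model and a pilot-based scheme for comparison. Section 4 states and discusses the result. Section 5 evaluates it, and Section 6 concludes. The proof of the main theorem is given in the appendices.

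## 2. Preliminaries

### 2.1 Notations

All signals are real, as in [1], and logarithms are natural. We write $|\mathbf A|$ for the determinant, $\|\cdot\|$ for the Euclidean or Frobenius norm, $\preceq$ for the semidefinite order, and $h(\cdot)$ for differential entropy. The set of $K\times K$ positive definite matrices is $\mathcal P$. For $\mathbf\Sigma\in\mathcal P$, $\mathcal N_{\mathbf\Sigma}$ is the density of a $K\times R$ matrix whose columns are independent zero-mean Gaussian vectors with covariance $\mathbf\Sigma$.

The letter $c$ denotes constants that depend only on $K,L,T,R$ and on the noise bounds of Section 3.1. In particular, they do not depend on the period or on the power.

### 2.2 Matrix and Entropy Inequalities

For $\mathbf A\in\mathcal P$ and $\mathbf B,\mathbf C\succeq0$,
$$|\mathbf A+\mathbf B+\mathbf C|\,|\mathbf A|\le|\mathbf A+\mathbf B|\,|\mathbf A+\mathbf C|.\tag{1}$$
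For $\mathbf A,\mathbf B\in\mathcal P$,
$$|(\mathbf A^{-1}+\mathbf B^{-1})^{-1}|=|\mathbf A|\,|\mathbf B|\,/\,|\mathbf A+\mathbf B|.\tag{2}$$
If $\mathbf\Sigma\preceq\mathbf\Gamma$, then for every $\mathbf Y$,
$$\mathcal N_{\mathbf\Sigma}(\mathbf Y)\le(|\mathbf\Gamma|/|\mathbf\Sigma|)^{R/2}\,\mathcal N_{\mathbf\Gamma}(\mathbf Y).\tag{3}$$
Lastly, for densities $f,\gamma$ and a function $\psi$, the Donsker–Varadhan inequality states that
$$\mathbb E_f\,\psi\le D(f\|\gamma)+\log\mathbb E_\gamma\, e^{\psi}.\tag{4}$$

## 3. Channel Model and Related Works

### 3.1 The Noise Model

The noise $\mathbf w[n]\in\mathbb R^R$ is a zero-mean Gaussian process. The covariance matrix of any finite segment lies between $\sigma_1^2\mathbf I$ and $\sigma_2^2\mathbf I$, where $0<\sigma_1\le\sigma_2<\infty$. This includes the finite-memory cyclostationary noise of [1] whenever its spectral matrix is nonsingular at all frequencies.

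### 3.2 The Slow Fading LPTV Filter

The filter has taps $\mathbf G[n,l]\in\mathbb R^{R\times T}$, $0\le l<L$, and period $N\ge L$. We call one period a *cycle*, and the position within a cycle the *phase*. Time is divided into blocks of $K\ge2$ cycles, with known boundaries. Within a block, $\mathbf G[n,l]=\mathbf G_{i,l}$, where $i$ is the phase of $n$.

The vector $\mathcal G$ of all $NLTR$ coefficients is drawn independently in each block, and independently of the noise. As in [1, Sec. 4.3], it has a general density $f$, so the coefficients may be dependent and may have nonzero means. We assume only finite variance and finite differential entropy. Equivalently,
$$D_{\mathcal G}\triangleq D(f\|\gamma)<\infty,$$
where $\gamma$ is the density of i.i.d. standard Gaussian coefficients.

### 3.3 The Overall Channel Model

The received signal is
$$\mathbf r[n]=\sum_{l=0}^{L-1}\mathbf G[n,l]\,\mathbf x[n-l]+\mathbf w[n],\qquad n\ge0,\tag{5}$$
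where $\mathbf x[n]=\mathbf 0$ for $n<0$, and the time average of $\mathbb E\|\mathbf x[n]\|^2$ is at most $\rho$. Neither terminal is given $\mathcal G$, and codes extend over many blocks. We denote the capacity per sample by $C(\rho)$, and by $C_{FB}(\rho)$ when $\mathbf x[n]$ may also depend on all past outputs.

We apply the DCD to a block starting at time $n_0$. Let $\mathbf Y_i\in\mathbb R^{K\times R}$, $0\le i<N$, have rows $\mathbf r[n_0+kN+i]^{\mathsf T}$, $0\le k<K$. Let $\mathbf X_a\in\mathbb R^{K\times T}$, $1-L\le a<N$, have rows $\mathbf x[n_0+kN+a]^{\mathsf T}$. Then
$$\mathbf Y_i=\sum_{l=0}^{L-1}\mathbf X_{i-l}\,\mathbf G_{i,l}^{\mathsf T}+\mathbf W_i,\qquad 0\le i<N.\tag{6}$$

### 3.4 A Pilot-Based Scheme

Let $T=R=1$, and divide the cycle into frames of $a$ active phases followed by $L-1$ silent ones. The relevant coefficients can be sounded in $\min\{a,L\}$ cycles, using pulses spaced $L$ apart. For a long period, the fraction of samples left for data is
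$$\Pi_{pilot}=\sup_{a\ge1}\ \frac{a}{a+L-1}\cdot\frac{K-\min\{a,L\}}{K}.\tag{7}$$
Letting $a\to\infty$ gives the customary value $1-L/K$.

## 4. The Capacity of LPTV Channels without CSI

Let $\varphi$ be the concave piecewise linear function on $[0,K]$ that interpolates $\varphi(j)=j(K-j)$ at the integers. For real $t>0$, write
$$K=gt+s,\qquad g=\lfloor K/t\rfloor,\quad 0\le s<t.$$
For $0<t\le t_{max}\triangleq\min\{T,\,K/(L+1)\}$, define
$$F(t)\triangleq\min\Big\{\varphi(t),\ \ R(K-Lt),\ \ \varphi(s)+R(g-L)(t-s)\Big\},\tag{8}$$
and let
$$\Pi\triangleq\frac1K\max_{0<t\le t_{max}}F(t).\tag{9}$$

**Lemma 1.** *Let $t_1=K/(K+L-1)$. Then $F(t_1)=(K-1)t_1$, and the maximum in (9) is attained at a rational $t\ge t_1$.*

*Proof:* We have $t_1\le\min\{1,t_{max}\}$. At $t_1$, $g=K+L-1$ and $s=0$, which gives the stated value. Since $\varphi(t)\le(K-1)t$, a smaller $t$ cannot do better. The third term in (8) equals the second at $s=0$ and tends to the first as $s\to t$. Hence $F$ is continuous on $[t_1,t_{max}]$, and it is piecewise linear with rational breakpoints. ∎

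Our main result is the following.

**Theorem 1.** *Let $\theta=(K+2L)/N$. For every $\rho\ge3$, the channel (5) satisfies*
$$C(\rho)\ \ge\ (1-\theta)\,\frac{\Pi}{2}\log\rho-c\Big(1+\frac{D_{\mathcal G}}N\Big),\tag{10}$$
$$C(\rho)\ \le\ C_{FB}(\rho)\ \le\ (1+\theta)\,\frac{\Pi}{2}\log\rho+c\Big(\log\log\rho+\frac{D_{\mathcal G}}N\Big).\tag{11}$$
*In particular, with or without feedback, the ratio of capacity to $\frac12\log\rho$ has all its limit points as $\rho\to\infty$ in $[(1-\theta)\Pi,(1+\theta)\Pi]$. The pre-log therefore tends to $\Pi$ as $N\to\infty$. The rate (10) is achieved by independent Gaussian symbols with a periodic on-off variance.*

*Proof:* See Appendices A and B for (11), and Appendix C for (10).

**Comment 1.** The variable $t$ is the average number of active inputs per phase. The first term in (8) counts the input parameters that survive an unknown mixing of the inputs at each phase. The second counts the output dimensions not taken up by unknown coefficients. The third applies when one part of the message is limited by the first count and another part by the second.

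**Comment 2.** If $D_{\mathcal G}=O(N)$, as for i.i.d. coefficients, the additive errors in (10) and (11) are uniform in $N$. The limits in $N$ and $\rho$ may then be taken in either order.

### 4.1 Closed-Form Expressions

**Corollary 1.**

1. *If $R=1$, then for all $K$, $L$ and $T$,*
$$\Pi=\frac{K-1}{K+L-1}.$$
2. *If $L=1$, then $\Pi=M(1-M/K)$ with $M=\min\{T,R,\lfloor K/2\rfloor\}$.*
3. *If $T<R$ and $K\ge TRL$, then $\Pi=T(1-T/K)$, so multipath costs nothing.*
4. *If $T\ge R$, $K\ge R^2L$ and $R$ divides $K$, then $\Pi=\dfrac{R(K-R)}{K+R(L-1)}$.*
5. *If $K\le L+1$, then $\Pi=U\triangleq\max_{j>L}\min\{R(j-L),K-1\}/j$, with $j$ an integer.*

*Proof:* For item 1, $F(t)\le\min\{(K-1)t,K-Lt\}\le F(t_1)$.

For items 2 and 3, let $t=M\le R$ be an integer for which $R(g-L)\ge M(g-1)$. Substituting $K=gM+s$ shows that the last two terms of (8) are at least $M(K-M)$, so $F(M)=\varphi(M)$. The condition holds in item 2, and in item 3 with $M=T$. The first two terms of (8) show that no other $t$ does better.

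For items 4 and 5, the bound $\varphi(x)\le(K-1)x$ gives
$$F(t)\le s\min\{R(g+1-L),K-1\}+(t-s)\min\{R(g-L),K-1\}.$$
Since $s(g+1)+(t-s)g=K$, it follows that $\Pi\le U$. In item 5, every $t=K/j$ with $j>L$ is admissible and at most $1$, which gives equality.

In item 4, put $j=K/R+L-1$. The assumption $K\ge R^2L$ implies $(K-1)/(j+1)\le(K-R)/j$, so $U=(K-R)/j$. This value is attained at $t=K/j\le R$, because $\varphi(t)\ge t(K-R)$ by concavity. ∎

### 4.2 Guidelines for a Transmission Scheme

For $T=R=1$ the optimal pre-log has a simple realization. Use frames of $K$ active phases followed by $L-1$ silent ones. Over one block, a frame carries vectors $\mathbf x_0,\dots,\mathbf x_{K-1}\in\mathbb R^K$ and produces vectors $\mathbf y_0,\dots,\mathbf y_{K+L-2}$.

Let $\boldsymbol\xi_0,\dots,\boldsymbol\xi_{K-1}$ be the dual basis of the input vectors. Without noise, $\boldsymbol\xi_b$ is orthogonal to every output except $\mathbf y_b,\dots,\mathbf y_{b+L-1}$. The other $K-1$ outputs are triangular combinations of the other inputs, so they are almost surely independent. They determine $\boldsymbol\xi_b$ up to scale, whatever the channel is.

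The receiver thus recovers $K(K-1)$ parameters from $K(K+L-1)$ samples by computing $K$ null vectors, with no pilots. Zero padding is a classical aid to blind equalization of time-invariant filters [13]. Here the number of active phases in a frame is matched to the number of cycles in a block.

### 4.3 Comments on Cellular Networks

If $i$ indexes base stations and $a$ indexes cells, (6) is a fading version of Wyner's linear cellular array [14]. Each base station hears $L$ consecutive cells, and the coherence time is $K$. Our converse uses no relation among the matrices $\mathbf X_a$, and our input has independent entries. Hence $\Pi$ is also the noncoherent per-cell pre-log of a long array with joint decoding, whether or not the transmitters cooperate.

## 5. Numerical Evaluations

The table evaluates (7) and (9) for $L=8$, the number of taps used in [1].

| $K$ | $\Pi_{pilot}$, $T=R=1$ | $\Pi$, $T=R=1$ | $\Pi$, $T=1,R=2$ | $\Pi$, $T=R=2$ |
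|---|---|---|---|---|
| 2 | 0.063 | 0.111 | 0.111 | 0.111 |
| 4 | 0.111 | 0.273 | 0.300 | 0.300 |
| 8 | 0.188 | 0.467 | 0.583 | 0.583 |
| 16 | 0.500 | 0.652 | 0.938 | 0.938 |
| 64 | 0.875 | 0.887 | 0.984 | 1.590 |

When the channel changes every few cycles, the optimal scalar pre-log can be more than twice that of the pilot-based scheme. For $L\gg K\gg1$ the ratio approaches four. When $K\gg L$, as for a network that changes only every few minutes, the gain over $1-L/K$ is of order $L^2/K^2$ and is negligible.

## 6. Conclusions

We derived the noncoherent pre-log of slow fading LPTV channels with a long period, for any number of taps, inputs and outputs, and showed that feedback does not increase it. The result extends the Zheng–Tse formula from full matrices to banded ones.

We have not determined the exact pre-log when $N$ is comparable to $K+2L$, or whether the double-logarithmic term in (11) is needed. Filters confined exactly to a few harmonics of the mains frequency have no density, and are also not covered.

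## Appendix A. Proof of the Upper Bound in Thm. 1

We bound mutual information by choosing an output density, as in [15]. The bound is pointwise, as in universal coding [16], and this is why it covers feedback.

Fix a deterministic $\mathbf X=(\mathbf X_a)_{1-L\le a<N}$, and put $\mathbf X_a=\mathbf 0$ for all other $a\in\mathbb Z$. Define
$$\mathbf\Sigma(a,b)=\mathbf I+\sum_{j=a}^b\mathbf X_j\mathbf X_j^{\mathsf T},\qquad E(a,b)=\sum_{j=a}^b\|\mathbf X_j\|^2,\qquad \mathbf\Sigma_i=\mathbf\Sigma(i-L+1,i).$$
With unit white noise and $\mathcal G\sim\gamma$, the output of (6) has the density
$$p(\mathbf Y|\mathbf X)=\prod_{i=0}^{N-1}\mathcal N_{\mathbf\Sigma_i}(\mathbf Y_i).$$
Let $N'=N+K+2L$ and
$$\ell=\ell(\mathbf X)=\log\Big(3+\frac{K+L}{N}\sum_a\|\mathbf X_a\|^2\Big).$$

**Proposition A.1.** *There is a density $Q$ such that, for all $\mathbf X$ and $\mathbf Y$,*
$$\log\frac{p(\mathbf Y|\mathbf X)}{Q(\mathbf Y)}\le\frac{K\Pi}{2}N'\ell+cN'\log(2+\ell).$$

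### A.1 Derivation of (11) from Proposition A.1

Write the noise as a white component of variance $\sigma_1^2$ plus an independent component, and reveal the latter to both terminals. After conditioning on it and scaling, we may assume unit white noise and power $\rho/\sigma_1^2$.

Consider a feedback code with message $\mathsf M$, extended by zeros to $B$ full blocks. Let $p_f$ and $p_\gamma$ be the densities of the entire output given $\mathsf M$ under the two fading laws. The output is a function of the message, the coefficients and the noise. Data processing therefore gives $\mathbb E\log(p_f/p_\gamma)\le BD_{\mathcal G}$.

The message and the output determine all the inputs. Thus, when the coefficients are integrated out, the inputs are constants, and
$$p_\gamma=\prod_{b=1}^B p(\mathbf Y^{(b)}|\mathbf X^{(b)}),$$
evaluated at the realized inputs. Consequently,
$$I(\mathsf M;\mathbf Y^{(1)},\dots,\mathbf Y^{(B)})\le BD_{\mathcal G}+\sum_{b=1}^B\mathbb E\log\frac{p(\mathbf Y^{(b)}|\mathbf X^{(b)})}{Q(\mathbf Y^{(b)})}.$$

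Since $N\ge L$, each input sample occurs at most twice among the matrices $\mathbf X^{(b)}_a$. By concavity, the average of $\mathbb E\,\ell(\mathbf X^{(b)})$ over the blocks is at most $\log\rho+c$. Proposition A.1, Jensen's inequality and Fano's inequality now give (11), after division by $BKN$. ∎

### A.2 Window Determinants and Closed Paths

For $1\le q\le K+L$, at most $N'$ windows of length $q$ meet the interval $[1-L,N-1]$. By concavity,
$$\sum_{a\in\mathbb Z}\log\big(1+E(a,a+q-1)\big)\le N'\ell.\tag{A.1}$$
Define $v(0)=0$ and
$$v(q)=\frac1{N'\ell}\sum_{a\in\mathbb Z}\log|\mathbf\Sigma(a,a+q-1)|,\qquad u_q=v(q+1)-v(q).$$
Summing (1) over windows shows that $v$ is concave, and $v$ is clearly nondecreasing. Together with (A.1) and $\operatorname{rank}\mathbf X_a\le T$, this gives
$$T\ge u_0\ge u_1\ge\dots\ge0,\qquad v(q)\le K\quad(q\le K+L).\tag{A.2}$$

For $\mathbf A,\mathbf A'\in\mathcal P$, let $\boldsymbol\mu(\mathbf A,\mathbf A')$ be the vector of logarithms $\mu_1\ge\dots\ge\mu_K$ of the eigenvalues of $\mathbf A^{-1}\mathbf A'$. Put
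$$\omega(\boldsymbol\mu)=\sum_{j<k}(\mu_j-\mu_k)=\sum_k(K+1-2k)\mu_k.$$
Describing an arbitrary step to within a constant factor costs about $\omega/2$ nats. The next lemma shows that on a closed path about $\omega/4$ per step suffices.

**Lemma A.1.** *For every $J$ there is a probability measure $\mathsf q$ on sequences $(\mathbf S_1,\dots,\mathbf S_J)\in\mathcal P^J$ with the following property. For every path $\mathbf P_0,\dots,\mathbf P_J$ in $\mathcal P$ with $\mathbf P_0=\mathbf P_J=\mathbf I$,*
$$-\log\mathsf q\{\mathbf P_j\preceq\mathbf S_j\preceq2\mathbf P_j\ \text{for all }j\}\le\sum_{j=1}^J\Big[\frac{\omega(\boldsymbol\mu_j)}4+c\log(2+\|\boldsymbol\mu_j\|_\infty)\Big],$$
*where $\boldsymbol\mu_j=\boldsymbol\mu(\mathbf P_{j-1},\mathbf P_j)$.*

*Proof:* See Appendix B.

### A.3 A Family of Output Densities

**Lemma A.2.** *Define $B_0=R(K-v(L))$ and, for $L\le q\le K+L-1$,*
$$B_q=\varphi(u_q)+R\big(v(q)-v(L)-(q-L)u_q\big).$$
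*For each of these indices $q$, including $q=0$, there is a density $Q_q$ such that for all $\mathbf X$ and $\mathbf Y$,*
$$\log\frac{p(\mathbf Y|\mathbf X)}{Q_q(\mathbf Y)}\le\frac{B_q}2N'\ell+cN'\log(2+\ell).$$

*Proof:* For $q=0$, take
$$Q_0(\mathbf Y)=\prod_i\sum_{j\ge1}\frac{\mathcal N_{e^j\mathbf I}(\mathbf Y_i)}{j(j+1)}.$$
Let $\ell_i=\log(1+E(i-L+1,i))$, and keep only the term $j=1+\lfloor\ell_i\rfloor$ in the $i$-th factor. By (3), this factor contributes at most
$$\tfrac R2\big(K\ell_i-\log|\mathbf\Sigma_i|\big)+c\log(2+\ell_i).$$
The first term is nonnegative for all $i\in\mathbb Z$, so we may sum it over $\mathbb Z$. The claim follows from (A.1) and concavity.

Now let $q\ge L$, and write $\mathbf A_a=\mathbf\Sigma(a,a+q-1)$ and $\mathbf A'_a=\mathbf\Sigma(a,a+q)$.

*Step 1: the cost of the path.* With $a_0=1-L-q$, the path
$$\mathbf A_{a_0}\preceq\mathbf A'_{a_0}\succeq\mathbf A_{a_0+1}\preceq\mathbf A'_{a_0+1}\succeq\dots\succeq\mathbf A_N$$
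starts and ends at $\mathbf I$. It has at most $N'$ upward steps and equally many downward steps.

For an upward step, all $\mu_k$ are nonnegative. With $n(x)=\#\{k:\mu_k>x\}$, we have
$$\omega(\boldsymbol\mu)=\int_0^{\mu_1}\varphi(n(x))\,dx,\qquad \int_0^{\mu_1}n(x)\,dx=\log|\mathbf A'_a|-\log|\mathbf A_a|.$$
Since $\mu_1\le\log(1+E(a,a+q))$, the integration intervals of all upward steps have total length at most $N'\ell$, by (A.1). The second integrals sum to $N'\ell\,u_q$. Extend the intervals with $n=0$ to total length $N'\ell$. Jensen's inequality then bounds the sum of $\omega$ over upward steps by $N'\ell\,\varphi(u_q)$. The same bound holds for downward steps, by reversing them.

Let $\mathcal E$ be the event in Lemma A.1 for this path. We obtain
$$-\log\mathsf q(\mathcal E)\le\tfrac12N'\ell\,\varphi(u_q)+cN'\log(2+\ell).\tag{A.3}$$

*Step 2: the output density.* Exactly $m=q-L+1$ windows of length $q$ contain $[i-L+1,i]$. Form the harmonic mean of their matrices,
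$$\mathbf H_i=m\Big(\sum_{a=i-q+1}^{i-L+1}\mathbf A_a^{-1}\Big)^{-1}\succeq\mathbf\Sigma_i.$$
Let $\mathbf\Gamma_i(\mathbf S)$ be the same expression, with each $\mathbf A_a$ replaced by the entry of $\mathbf S$ at its position in the path. Define
$$Q_q(\mathbf Y)=\int\prod_{i=0}^{N-1}\mathcal N_{\mathbf\Gamma_i(\mathbf S)}(\mathbf Y_i)\,d\mathsf q(\mathbf S).$$
This density does not depend on $\mathbf X$. On $\mathcal E$ we have $\mathbf\Sigma_i\preceq\mathbf\Gamma_i(\mathbf S)\preceq2\mathbf H_i$. Restricting the integral to $\mathcal E$ and using (3) gives
$$\log\frac{p(\mathbf Y|\mathbf X)}{Q_q(\mathbf Y)}\le-\log\mathsf q(\mathcal E)+\frac R2\sum_{i\in\mathbb Z}\log\frac{|\mathbf H_i|}{|\mathbf\Sigma_i|}+cN.\tag{A.4}$$
The terms added for $i\notin[0,N-1]$ are nonnegative.

*Step 3: the harmonic means.* Fix $i$, and put $\mathbf J_b=(\sum_{a=b}^{i-L+1}\mathbf A_a^{-1})^{-1}$. Let $i-q+1\le b\le i-L$. Every window appearing in $\mathbf J_{b+1}$ contains the index $b+q$, so
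$$\mathbf J_{b+1}\succeq\tfrac1m(\mathbf I+\mathbf X_{b+q}\mathbf X_{b+q}^{\mathsf T}),\qquad\text{and hence}\qquad \mathbf A_b+\mathbf J_{b+1}\succeq\tfrac1m\mathbf A'_b.$$
By (2), $|\mathbf J_b|\le m^K|\mathbf J_{b+1}|\,|\mathbf A_b|/|\mathbf A'_b|$. Iterating,
$$\log|\mathbf H_i|\le\log|\mathbf A_{i-L+1}|-\sum_{b=i-q+1}^{i-L}\log\frac{|\mathbf A'_b|}{|\mathbf A_b|}+c.$$
For all but $cN'$ values of $i$, every matrix in this inequality is $\mathbf I$ and the constant can be dropped. Summing over $i$ yields
$$\sum_{i\in\mathbb Z}\log\frac{|\mathbf H_i|}{|\mathbf\Sigma_i|}\le N'\ell\big(v(q)-(q-L)u_q-v(L)\big)+cN'.$$
Together with (A.3) and (A.4), this proves the lemma. ∎

### A.4 Proof of Proposition A.1

Let $Q$ be the average of the $K+1$ densities in Lemma A.2. It suffices to show that $\min_qB_q\le K\Pi$ for every $\mathbf X$.

Put $t=u_L$. By (A.2), $t\le t_{max}$ and $v(L)\ge Lt$. Thus
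$$B_L=\varphi(t),\qquad B_0\le R(K-Lt).$$
If $t\le t_1$, then $B_L\le(K-1)t_1\le K\Pi$ by Lemma 1.

Otherwise write $K=gt+s$, so that $L<g\le K+L-1$, and put $u=u_g\in[0,t]$. We show that one of $B_0,B_L,B_g$ is at most the third term of (8), which we denote by $F_3$.

Suppose first that $u\le s$. The function
$$f_1(x)=\varphi(x)+R(g-L)(t-x)$$
is concave. Since $v(g)-v(L)\le(g-L)t$, we have $B_g\le f_1(u)$. Also $B_L=f_1(t)$. As $u\le s\le t$, it follows that $\min\{B_g,B_L\}\le f_1(s)=F_3$.

Suppose next that $u>s$. The function
$$f_2(x)=\varphi(x)+R\big(K-Lt-(g+1-L)x\big)$$
is concave. Since $v(g)=v(g+1)-u\le K-u$, we have $B_g\le f_2(u)$. Also $B_0\le f_2(0)$. As $0\le s\le u$, it follows that $\min\{B_0,B_g\}\le f_2(s)=F_3$.

In both cases $\min_qB_q\le F(t)\le K\Pi$. ∎

## Appendix B. Detailed Proof of Lemma A.1

The halving is analogous to Kesten's count of closed walks on a tree [17]. The function $\chi$ below is the one underlying Harish-Chandra's basic spherical function [18], and the integral is factorized as in the Gindikin–Karpelevich formula [19]. We give a direct proof.

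The measure $d\nu(\mathbf A)=|\mathbf A|^{-(K+1)/2}d\mathbf A$ on $\mathcal P$ is invariant under $\mathbf A\mapsto\mathbf B\mathbf A\mathbf B^{\mathsf T}$ for invertible $\mathbf B$. Write $\mathbf A=\mathbf U\mathbf D\mathbf U^{\mathsf T}$, with $\mathbf U$ unit lower triangular and $\mathbf D=\operatorname{diag}(d_1,\dots,d_K)$. The Jacobian of this change of variables is $\prod_kd_k^{K-k}$, so
$$d\nu=\prod_kd_k^{(K+1-2k)/2}\ d\mathbf U\prod_kd(\log d_k).$$
With $\boldsymbol\mu=\boldsymbol\mu(\mathbf A,\mathbf A')$, define
$$\chi(\mathbf A)=\prod_kd_k^{-(K+1-2k)/4},\qquad \kappa(\mathbf A,\mathbf A')=\frac{e^{-\omega(\boldsymbol\mu)/4}}{(2+\|\boldsymbol\mu\|_\infty)^{K^2+2}}.$$

*Step 1: the constant $Z=\int\kappa(\mathbf I,\mathbf A)\chi(\mathbf A)\,d\nu(\mathbf A)$ is finite.*

Let $\lambda_1\ge\dots\ge\lambda_K$ be the eigenvalues of $\mathbf A$. Since $\prod d_k=\prod\lambda_k$,
$$e^{-\omega/4}\chi\,d\nu=\prod_{k=1}^{K-1}\Big(\frac{d_1\cdots d_k}{\lambda_1\cdots\lambda_k}\Big)^{1/2}d\mathbf U\prod_kd(\log d_k).$$
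Let $\Delta_k(\mathbf U)$ be the Gram determinant of the first $k$ columns of $\mathbf U$. The matrix $\mathbf D^{1/2}\mathbf U^{\mathsf T}\mathbf U\mathbf D^{1/2}$ has the same eigenvalues as $\mathbf A$, and its $k$-th leading minor is $d_1\cdots d_k\,\Delta_k(\mathbf U)$. By interlacing, this minor is at most $\lambda_1\cdots\lambda_k$. The product above is therefore at most $\prod_{k<K}\Delta_k(\mathbf U)^{-1/2}$.

Fix $\Lambda\ge1$ and restrict to $\max_k|\log\lambda_k|\le\Lambda$. Then $|\log d_k|\le\Lambda$, and both $\mathbf U$ and $\mathbf U^{-1}$ have operator norm at most $e^\Lambda$. Let $I_K$ be the integral of $\prod_{k<K}\Delta_k^{-1/2}$ over all such $\mathbf U$, with $I_1=1$.

Let $\mathbf U'$ be the leading block of $\mathbf U$ of size $K-1$, which obeys the same norm bounds. Factor $\mathbf U'=\mathbf O\mathbf V$, with $\mathbf O$ orthogonal and $\mathbf V$ upper triangular of determinant one. Write the last row of $\mathbf U$ as $(\mathbf z\mathbf V,1)$. This substitution has unit Jacobian, $\|\mathbf z\|\le e^{2\Lambda}$, and
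$$\Delta_k(\mathbf U)=\Delta_k(\mathbf U')(1+z_1^2+\dots+z_k^2)\ge\Delta_k(\mathbf U')(1+z_k^2).$$
Since $\Delta_{K-1}(\mathbf U')=1$, integrating over $\mathbf z$ gives $I_K\le(c\Lambda)^{K-1}I_{K-1}$.

The integral of $e^{-\omega/4}\chi$ over the restricted set is thus at most $c\Lambda^{K(K+1)/2}$. Summing over the shells $\Lambda-1\le\|\boldsymbol\mu\|_\infty\le\Lambda$, $\Lambda=1,2,\dots$, shows that $Z<\infty$.

*Step 2: a Markov chain.* If $\mathbf B$ is lower triangular, then $\chi(\mathbf B\mathbf A\mathbf B^{\mathsf T})=\chi(\mathbf B\mathbf B^{\mathsf T})\chi(\mathbf A)$. Both $\kappa$ and $\nu$ are invariant under congruence. Using the Cholesky factor of $\mathbf A$, we conclude that
$$\frac{\kappa(\mathbf A,\mathbf A')\,\chi(\mathbf A')}{Z\,\chi(\mathbf A)}$$
is a probability density in $\mathbf A'$ with respect to $\nu$. Let $\mathsf q$ be the law of the Markov chain with this transition density, started at $\mathbf S_0=\mathbf I$. The factors $\chi$ telescope, so $\mathsf q$ has the density
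$$Z^{-J}\chi(\mathbf S_J)\prod_{j=1}^J\kappa(\mathbf S_{j-1},\mathbf S_j).$$

On the event in the lemma, $\mathbf I\preceq\mathbf S_J\preceq2\mathbf I$, so $\chi(\mathbf S_J)$ is bounded below. This is where we use that the path is closed. By the min-max principle, each entry of $\boldsymbol\mu(\mathbf S_{j-1},\mathbf S_j)$ differs from the corresponding entry of $\boldsymbol\mu_j$ by at most $\log2$.

Lastly, the set $\{\mathbf S:\mathbf P_j\preceq\mathbf S\preceq2\mathbf P_j\}$ has a positive $\nu$-measure that does not depend on $\mathbf P_j$. Integrating the density over the event proves the lemma. ∎

## Appendix C. Proof of the Lower Bound in Thm. 1

The receiver can add independent Gaussian noise so that the total noise is white. We may therefore assume unit white noise, at the cost of a constant factor in power. We may also assume $\theta<1$, as otherwise (10) is trivial.

We bound the output entropy through a Jacobian determinant and Bézout's theorem, following [4], [5]. The bookkeeping by colors and gaps is suggested by the juggling patterns of [20].

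### C.1 The On-Off Pattern

Let $t$ be the rational maximizer in Lemma 1, and write $K=gt+s$. Then $L<g\le K+L-1$.

A *stream* is one input port at one phase, used in all $K$ cycles. We first place streams on the entire integer axis. Stream $k\in\mathbb Z$ is placed at phase $a_k=\lfloor k/t\rfloor$ and is given the *color* $k\bmod K$. Any $j$ consecutive phases hold $\lfloor jt\rfloor$ or $\lceil jt\rceil$ streams. In particular, a phase holds at most $T$ streams, which we assign to distinct ports.

Successive streams of one color are separated by a gap $g_k=a_{k+K}-a_k\in\{g,g+1\}$. For each gap, define a bipartite graph with the following two sides:

- $\mathcal I_k$ is the set of streams at phases $a_k+1,\dots,a_{k+K}-1$.
- $\mathcal O_k$ is the set of $R(g_k-L)$ output ports at phases $a_k+L,\dots,a_{k+K}-1$.

A stream at phase $a$ is adjacent to the outputs at phases $a,\dots,a+L-1$. Let $m_k$ be the size of a maximum matching in this graph.

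**Lemma C.1.** *If $t(g_k-1)\ge R(g_k-L)$, then $m_k=|\mathcal O_k|$. Otherwise $m_k=|\mathcal I_k|$.*

*Proof:* We verify Hall's condition. Let $w=g_k-L$.

In the first case, linearity gives $t(j+L-1)\ge Rj$ for all $0\le j\le w$. Take any set of outputs, and split the input phases that reach it into maximal intervals. An interval of length $j+L-1$ reaches at most $j$ output phases of the set, and holds at least $\lfloor t(j+L-1)\rfloor\ge Rj$ streams. Hence all outputs can be matched.

In the second case, $\lceil t\rceil\le R$ and $|\mathcal I_k|\le Rw$. Take a set of streams occupying a set $\mathcal A$ of phases. If it reaches all output phases, Hall's condition holds.

Otherwise it misses some output phase $i$, so $\mathcal A$ avoids $[i-L+1,i]$. Map each $a\in\mathcal A$ below this interval to $a+L-1$, and each $a\in\mathcal A$ above it to $a$. This is an injection into the output phases reached. The set thus has at least $R|\mathcal A|$ neighbors and at most $\lceil t\rceil|\mathcal A|$ elements. ∎

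**Lemma C.2.** *The average per phase of $\sum_km_k$ is at least $F(t)$.*

*Proof:* On average, $t$ gaps start at each phase, and their lengths total $K$. Thus $s$ of them have length $g+1$, and $t-s$ have length $g$.

The function $t(x-1)-R(x-L)$ is linear in $x$ and nonnegative at $x=L$. Hence, if the first alternative of Lemma C.1 holds for length $g+1$, it also holds for length $g$. Three cases remain.

*The first alternative holds for both lengths.* The average is $R(K-Lt)$.

*The second alternative holds for both lengths.* If a phase holds $j$ streams, each of them belongs to one set $\mathcal I_k$ for each of the $K-j$ absent colors. The average of $j(K-j)$ is $\varphi(t)$, because $j\in\{\lfloor t\rfloor,\lceil t\rceil\}$ has mean $t$.

*The first alternative holds only for length $g$.* The short gaps contribute $R(g-L)(t-s)$. A window of $g$ phases holds $j\le\lceil gt\rceil\le K$ streams, all of distinct colors. It is the interior of one long gap for each of the $K-j$ absent colors. The long gaps therefore contribute the average of $j(K-j)$, which is $\varphi(gt)=\varphi(K-s)=\varphi(s)$.

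In each case the average is one of the terms in (8). ∎

The pattern is periodic, since $t$ is rational. We can therefore translate it so that the gaps starting at phases $0,\dots,N-L-g-1$ satisfy
$$P\triangleq\sum_km_k\ge(N-L-g)F(t)\ge(1-\theta)NK\Pi.\tag{C.1}$$
Fix a maximum matching in each of these gaps.

We use only the streams at phases $0,\dots,N-L$, and denote their number by $N_s$. They include all streams belonging to the selected gaps. The last $L-1$ phases are silent, so the channel is memoryless from block to block. Each stream carries $K$ independent standard Gaussian symbols, scaled by $\sqrt{\rho/(T\sigma_2^2)}$. The rate $I(\mathbf X;\mathbf Y)/(KN)$ is then achievable.

### C.2 A Nonvanishing Jacobian

Before scaling, the noiseless outputs are bilinear polynomials with integer coefficients. Their variables are the $KN_s$ symbols and the $RLN_s$ channel coefficients that multiply an active stream.

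Identify the colors with the $K$ cycles of the block. We select $n_s=RLN_s+P$ outputs and equally many variables:

1. For each stream, select its $RL$ channel coefficients. Select also the $RL$ outputs that it reaches in the cycle of its own color.
2. For each matching edge in a gap of color $j$, select the symbol of that edge's stream in cycle $j$. Select also that edge's output in cycle $j$.

These selections are distinct, because every gap is longer than $L$. Let $\mathcal J$ be the Jacobian determinant of the selected outputs with respect to the selected variables.

**Lemma C.3.** *The polynomial $\mathcal J$ is not identically zero, and $\mathbb E\log|\mathcal J|\ge-c(N+D_{\mathcal G})$.*

*Proof:* Set each stream to $1$ in the cycle of its color and to $0$ in the other cycles. The Jacobian columns of the channel coefficients become distinct unit vectors, supported on the outputs of type 1.

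After these rows and columns are deleted, the matrix is block diagonal, with one block for each gap. The nonzero entries of a block are distinct channel coefficients, and its graph has a perfect matching. Each block determinant is thus a nonzero polynomial, and so is their product.

Next, $\mathcal J$ has integer coefficients and at most $cN$ variables. Its degree in each variable is at most $d=\max\{K,RL\}$, since no variable occurs in more than $d$ entries of the matrix.

For a standard Gaussian variable $Z_0$, we have $\sup_{z\in\mathbb C}\mathbb E|Z_0-z|^{-1/2}\le2$. Factoring and applying Hölder's inequality, any polynomial $\psi$ of degree at most $d$ with leading coefficient $\alpha$ satisfies
$$\mathbb E|\psi(Z_0)|^{-1/(2d)}\le2|\alpha|^{-1/(2d)}.$$
Apply this to one variable at a time. The final leading coefficient is a nonzero integer, so $\mathbb E|\mathcal J|^{-1/(2d)}\le2^{cN}$ when $\mathcal G\sim\gamma$. The claim follows from (4), applied to $-\frac1{2d}\log|\mathcal J|$. ∎

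### C.3 The Mutual Information

Condition on the unselected symbols. The selected noiseless outputs are then a quadratic map from $\mathbb R^{n_s}$ to itself, whose Jacobian is almost surely nonzero. By Bézout's theorem, each point has at most $2^{n_s}$ nonsingular preimages.

The selected variables have entropy at least $-D_{\mathcal G}$, since their relative entropy from the standard Gaussian law is at most $D_{\mathcal G}$. Adding noise cannot decrease the entropy of the selected outputs, and the remaining outputs contribute at least their noise entropy. The change of variables formula and Lemma C.3 therefore give
$$h(\mathbf Y)\ge\frac{n_s}2\log\rho+\mathbb E\log|\mathcal J|-D_{\mathcal G}-cN\ge\frac{n_s}2\log\rho-c(N+D_{\mathcal G}).\tag{C.2}$$

Let $s_i$ be the number of streams that reach phase $i$, so that $\sum_is_i=LN_s$. Given $\mathbf X$, each column of $\mathbf Y_i$ is white noise plus a vector in a known subspace of dimension at most $s_i$. The Gaussian maximum entropy bound yields
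$$h(\mathbf Y_i|\mathbf X)\le\frac{Rs_i}2\log\rho+c\Big(1+\sum_l\mathbb E\|\mathbf G_{i,l}\|^2\Big).$$
Applying (4) to $\|\mathcal G\|^2/4$ gives $\mathbb E\|\mathcal G\|^2\le c(N+D_{\mathcal G})$. Hence
$$h(\mathbf Y|\mathbf X)\le\frac{RLN_s}2\log\rho+c(N+D_{\mathcal G}).\tag{C.3}$$

Subtracting (C.3) from (C.2), we obtain
$$I(\mathbf X;\mathbf Y)\ge\frac P2\log\rho-c(N+D_{\mathcal G}).$$
Dividing by $KN$ and using (C.1) proves (10). ∎
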